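# Estimating a Schrödinger potential across the zeros of the solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the potential $q$ in $\Delta u=qu$ can be estimated from noisy interior observations of $u$ when $u$ is allowed to vanish. The existing statistical theory keeps $u$ away from zero. Without that assumption, the degree of ill-posedness varies with location, and the singular set is itself unknown.

We show that the optimal rate at each potential is governed by one integral of the inverse local amplitude of $u$. The rate is attained, with no logarithmic loss, by solving small Galerkin systems at a resolution chosen from the data. We bound the integral sharply in terms of the order of vanishing, and we find the optimal exponent of Hölder stability.

For nonnegative potentials on a simply connected planar domain, the minimax rate over a large Sobolev ball is determined by the number of sign changes of the boundary data. In dimension three and higher, any sign change makes the exponent of the rate tend to zero as the radius of the ball grows.

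## 1. Introduction

### 1.1. Formulation

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected domain with smooth boundary. Let $g:\partial\Omega\to\mathbb R^J$ be known and smooth, where $J$ is the number of experiments. For an unknown real potential $q$, let $u_q$ solve
$$\Delta u=qu\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega. \tag{1.1}$$
We wish to estimate $q$ from
$$Y=u_q+\sqrt\varepsilon\,W, \tag{1.2}$$
where $W$ is standard $\mathbb R^J$-valued Gaussian white noise on $\Omega$.

If $J=1$, $q\ge0$ and $g>0$, then $u_q$ is bounded away from zero and $q=\Delta u_q/u_q$. The optimal squared $L^2$-risk over a ball of $H^s$ is then of order $\varepsilon^{2s/(2s+d+4)}$.

To see what changes when $u_q$ vanishes, let $G_q$ be the Dirichlet inverse of $\Delta-q$. Subtracting two equations gives
$$u_{q+e}-u_q=G_{q+e}(e\,u_q). \tag{1.3}$$
A perturbation $e$ oscillating at scale $h$ near $x$ is thus damped by $h^2$ times the size of $u_q$ near $x$. At a zero of order $m$, the damping factor is $h^{2+m}$.

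### 1.2. Motivation

Model (1.1)–(1.2) is a benchmark for nonlinear statistical inverse problems; see Nickl (2020), Nickl, van de Geer and Wang (2020), Koers, Szabó and van der Vaart (2024) and Wang (2026). To our knowledge, all rates known for $q$ require $u_q$ to be bounded away from zero. This fails in the following situations.

**Example 1 (Elastography).** A time-harmonic shear wave is modelled by (1.1) with $q=-\omega^2/c^2$, where $c$ is the unknown wave speed [Manduca et al. (2001)]. Nodes can appear even when $g>0$, and pointwise inversion breaks down there.

**Example 2 (Hybrid imaging).** Reconstruction from interior data often uses several solutions without common zeros. Producing such solutions without knowing the medium is a central difficulty of the subject [Bal and Uhlmann (2010), Alberti and Capdeboscq (2018)]. One would like to know what the zeros actually cost.

On the deterministic side, Hölder stability without sign conditions is known for this and related interior data [Alessandrini (2014), Honda, McLaughlin and Nakamura (2014), Choulli (2021)]. Those results do not identify the best exponent or give optimal statistical rates.

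### 1.3. Objectives and layout of the paper

Our aim is to remove the positivity assumption and find the optimal rates that replace the classical one.

The guiding idea comes from Pensky (2013), who studied known linear operators on an interval whose ill-posedness depends on location; see also Antoniadis, Pensky and Sapatinas (2014). Near a singularity, explicit inversion has infinite variance. A Galerkin system of fixed size is nevertheless well conditioned there, relative to the local amplitude. We carry this idea to a nonlinear problem in which the singular set moves with the parameter and may itself be singular.

Section 2 gives the assumptions and the quantity that governs the risk. Section 3 presents the lower bound. Section 4 constructs the estimator, Section 5 studies it at a fixed resolution, and Section 6 selects the resolution. Section 7 computes the rates, and Section 8 is a discussion. All proofs are in the Supplement that follows it.

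## 2. Assumptions and definitions

**(A1)** The integer $s$ exceeds $d/2$. For fixed $R,\lambda>0$, the class $\mathcal Q$ consists of all $q$ with $\|q\|_{H^s(\Omega)}\le R$ such that $-\Delta+q$ has no Dirichlet eigenvalue in $(-\lambda,\lambda)$.

**(A2)** The loss is measured on a domain $D$. Either $D=\Omega$ and $|g|+|\nabla_{\partial\Omega}\,g|>0$ on $\partial\Omega$, or $D$ is a smooth domain with $\bar D\subset\Omega$ and $g\not\equiv0$ is arbitrary.

For small $\lambda$, the class $\mathcal Q$ contains
$$\mathcal Q_+(R)=\{q\ge0:\|q\|_{H^s}\le R\}.$$
We give $\mathcal Q$ the topology of $C^{1/4}(\bar\Omega)$, in which it is compact. We use three classical facts.

- The map $q\mapsto u_q$ is continuous from $\mathcal Q$ to $C^2(\bar\Omega)$.
- For $1<p<\infty$, the operators $G_q:L^p\to W^{2,p}$ are bounded uniformly on $\mathcal Q$. For this and the previous fact, see Gilbarg and Trudinger (2001, Chapters 6 and 9).
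- The solution $u_q$ does not vanish to infinite order at any point of $\Omega$ [Aronszajn (1957)].

For $\mathcal K\subset\mathcal Q$, the minimax risk is
$$\mathcal R_\varepsilon(\mathcal K)=\inf_{\tilde q}\sup_{q\in\mathcal K}\mathbb E_q\|\tilde q-q\|^2_{L^2(D)}.$$
We call $q_0$ an *inner point* of $\mathcal K$ if, for some $\delta>0$, $\mathcal K$ contains
$$\mathcal N(q_0,\delta)=\{q_0+e:\ e\in C_c^\infty(D),\ \|e\|_{H^s}\le\delta\}.$$
Constants implicit in $\lesssim$ and $\asymp$ may depend on the model, the class and $\delta$. They never depend on $\varepsilon$, on the scale or on the location. The unit ball of $\mathbb R^d$ is $B$, and $\mathcal P_k$ is the space of polynomials of degree at most $k$.

Define the *local amplitude* and its inverse integral by
$$a_q(x,h)^2=h^{-d}\int_{B(x,h)\cap\Omega}|u_q|^2,\qquad I_q(h)=\int_D\frac{dx}{a_q(x,h)^2}. \tag{2.1}$$
The *order* $\nu_q(x)$ is the largest integer $k\ge0$ with $a_q(x,h)=O(h^k)$ as $h\to0$. Put $m(q)=\sup_{x\in\bar D}\nu_q(x)$.

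The function $h^{-d}I_q(h)$ is continuous and nonincreasing. Hence there is a unique $h_\varepsilon(q)$ solving
$$h^{2s+d+4}=\varepsilon I_q(h),\qquad\text{and we set}\quad r_\varepsilon(q)=h_\varepsilon(q)^{2s}. \tag{2.2}$$

**Proposition 1.** *The number $\bar m=\sup_{\mathcal Q}m(q)$ is finite, and each set $\{q:m(q)\le m\}$ is open in $\mathcal Q$. Let $\mathcal K\subset\mathcal Q$ be compact, with $m(q)\le m$ on $\mathcal K$. There is $h_0>0$ such that, for $q\in\mathcal K$, $x\in\bar D$ and $h\le h_0$,*
$$h^m\lesssim a_q(x,h)\lesssim h^{\nu_q(x)},\qquad a_q(x,2h)\lesssim a_q(x,h). \tag{2.3}$$
*If also $h$ is dyadic and $B(x,h)\subset\Omega$, then some $P\in(\mathcal P_m)^J$ satisfies*
$$\|u_q(x+h\,\cdot)-P\|_{L^2(B)}\lesssim h\,a_q(x,h). \tag{2.4}$$

For small dyadic $h$, fix a maximal family of disjoint balls $B_i=B(x_i,h)\subset D$. Let $C_i$ be the Voronoi cell of $x_i$ in $D$. Since $D$ is smooth, $B_i\subset C_i\subset B(x_i,3h)$. With $a_i=a_q(x_i,h)$, the doubling inequality in (2.3) gives
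$$\sum_i a_i^{-2}\asymp h^{-d}I_q(h). \tag{2.5}$$
Also $1\lesssim I_q(h)\lesssim h^{-2\bar m}$. Thus $h_\varepsilon(q)\to0$ uniformly on $\mathcal Q$, and $h_\varepsilon(q)\gtrsim\varepsilon^{1/(2s+d+4)}$.

## 3. Minimax lower bounds for the risk

**Theorem 1.** *Suppose that $\mathcal N=\mathcal N(q_0,\delta)\subset\mathcal Q$. For all small $\varepsilon$,*
$$\mathcal R_\varepsilon(\mathcal N)\gtrsim r_\varepsilon(q_0),\qquad \inf_{\tilde q}\sup_{q\in\mathcal N}\frac{\mathbb E_q\|\tilde q-q\|_{L^2(D)}^2}{r_\varepsilon(q)}\gtrsim1 .$$

**Remark 1 (Relation to the linear theory).** By (2.3), a single zero of order $m$ gives $I_q(h)\gtrsim h^{d-2m}$, and therefore
$$r_\varepsilon(q)\gtrsim\varepsilon^{2s/(2s+4+2m)}. \tag{3.1}$$
This is the Sobolev rate of Pensky (2013) with degree of ill-posedness $4$ and degree of inhomogeneity $2m$. In our problem the whole zero set contributes to $I_q$, so the rate can be slower.

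## 4. Estimation strategy in the presence of zeros

Dividing by $u_q$ would produce test functions of infinite norm. We instead test equation (1.1) against a fixed finite family on each ball.

Fix a nonzero $\chi\in C_c^\infty(B)$ with $\chi\ge0$. Let $\varphi_1,\dots,\varphi_L$ be the products of $\chi$ with a basis of $\mathcal P_{\bar m+s-1}$. Write
$$Y_i(\varphi)=h^{-d}\langle Y,\varphi((\cdot-x_i)/h)\rangle\in\mathbb R^J .$$
Let $R_1$ be a sufficiently large constant depending on $\Omega$, $s$ and $R$. Define $\hat p_i$ as the minimizer of smallest norm of
$$\sum_{l=1}^L\big|Y_i(h^{-2}\Delta\varphi_l-p\varphi_l)\big|^2\quad\text{over }p\in\mathcal P_{s-1},\ \|p\|_{L^2(B)}\le R_1. \tag{4.1}$$
Set $\hat q_h(x)=\hat p_i((x-x_i)/h)$ for $x\in C_i$.

Each problem (4.1) is convex and has fixed dimension. Neither the zeros of $u_q$ nor a numerical solution of (1.1) is needed.

**Remark 2 (Earlier constructions).** Galerkin inversion under noise goes back at least to Cohen, Hoffmann and Reiß (2004). Wang (2026) also obtains convex programs by enforcing the equation weakly. What matters here is that (4.1) is local and has enough test functions to resolve a zero of any order up to $\bar m$.

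## 5. The risk at a fixed resolution

Let $U_i=u_q(x_i+h\,\cdot)$. For $f\in L^2(B)$, put $\Gamma_if=(\int_BU_if\varphi_l)_{l\le L}$.

**Lemma 1.** *After decreasing $h_0$ if necessary, the following hold for $q\in\mathcal Q$ and dyadic $h\le h_0$:*
$$|\Gamma_if|\lesssim a_i\|f\|_{L^2(B)},\qquad |\Gamma_ip|\gtrsim a_i\|p\|_{L^2(B)}\quad(p\in\mathcal P_{s-1}), \tag{5.1}$$
$$\mathbb E_q\|\hat q_h-q\|^2_{L^2(D)}\lesssim h^{2s}+\varepsilon h^{-d-4}I_q(h). \tag{5.2}$$

The same local systems give the optimal stability exponent.

**Theorem 2.** *Let $\mathcal K\subset\mathcal Q$ be compact, with $m(q)\le m$ on $\mathcal K$. For $q\in\mathcal K$ and $q'\in\mathcal Q$,*
$$\|q-q'\|_{L^2(D)}\lesssim\|u_q-u_{q'}\|_{L^2(\Omega)}^{\,s/(s+2+m)} .$$
*If $m(q)=m$ and $\mathcal N(q,\delta)\subset\mathcal Q$, no larger exponent is valid, even for $q'\in\mathcal N(q,\delta)$.*

## 6. Adaptation to the unknown zero set

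The best resolution in (5.2) depends on $q$. Estimate the amplitudes by $\hat a_i^2=\sum_l|Y_i(\varphi_l)|^2$. Let $\hat h$ be the largest dyadic $h\in[\varepsilon,h_0]$ for which
$$\varepsilon\sum_i\hat a_i^{-2}\ge h^{2s+4}. \tag{6.1}$$
If there is no such $h$, take the smallest dyadic number in that interval. Put $\hat q=\hat q_{\hat h}$.

**Theorem 3.** *For all small $\varepsilon$, uniformly in $q\in\mathcal Q$,*
$$\mathbb E_q\|\hat q-q\|^2_{L^2(D)}\lesssim r_\varepsilon(q).$$

By Theorem 1, this bound cannot be improved on a neighborhood of any inner point.

## 7. Explicit rates

### 7.1. Rates in terms of the order of vanishing

Put
$$\beta_0=0,\qquad\beta_1=1,\qquad\beta_m=2m-2\quad(m\ge2).$$

**Theorem 4.** *If $\mathcal K\subset\mathcal Q$ is compact and $m(q)\le m$ on $\mathcal K$, then $I_q(h)\lesssim h^{-\beta_m}$ on $\mathcal K$ for small $h$. Consequently,*
$$\mathcal R_\varepsilon(\mathcal K)\lesssim\varepsilon^{2s/(2s+d+4+\beta_m)}. \tag{7.1}$$

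No relation between $m$ and $s$ is required.

**Corollary 1.** *Let $q_0$ be an inner point of $\mathcal Q$ and let $m=m(q_0)$. Let $\mathcal K=\{q\in\mathcal Q:\|q-q_0\|_{H^s}\le\delta\}$, with $\delta$ small. Then (7.1) holds. It is two-sided in each of these cases:*

1. *$m=0$;*
2. *$J=m=1$ and $u_{q_0}$ has a zero in $D$;*
3. *$m\ge2$ and $d=2$;*
4. *$m\ge2$ and the zeros of order $m$ contain a $(d-2)$-dimensional submanifold of $D$.*

*Suppose instead that $J\ge2$, that $u_{q_0}$ has a zero in $D$, and that $\nabla u_{q_0}$ has rank $J$ at every zero in $\bar D$. Then*
$$\mathcal R_\varepsilon(\mathcal K)\asymp\begin{cases}(\varepsilon\log(1/\varepsilon))^{2s/(2s+d+4)},&J=2,\\ \varepsilon^{2s/(2s+d+4)},&J\ge3.\end{cases}$$

Case 4 occurs in every dimension. Take $q_0=0$, $u=\operatorname{Re}(x_1+ix_2)^m$ and $0\in D\Subset\Omega$.

**Remark 3 (Number of experiments).** With transversal zeros, one experiment loses a power of $\varepsilon$, two lose a logarithm, and three lose nothing. Common zeros need not be avoided altogether.

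### 7.2. Planar domains

In the plane, the rate can be read from the boundary data.

**Theorem 5.** *Let $D=\Omega\subset\mathbb R^2$ be simply connected and let $J=1$. Suppose that $g$ has exactly $2m$ zeros, all simple. For all sufficiently large $R$,*
$$\mathcal R_\varepsilon(\mathcal Q_+(R))\asymp\begin{cases}\varepsilon^{2s/(2s+6)},&m=0,\\ \varepsilon^{2s/(2s+7)},&m=1,\\ \varepsilon^{2s/(2s+4+2m)},&m\ge2.\end{cases}$$
*The upper bounds hold for every $R$. So do the lower bounds when $m\le1$.*

### 7.3. Dimension three and higher

By Proposition 1 and Theorem 4, the rate is polynomial for each fixed $R$. In higher dimensions, its exponent cannot be bounded below in terms of $g$.

**Theorem 6.** *Let $d\ge3$ and $J=1$, and suppose that $g$ takes both signs. For every $m$ there is a smooth $q_0>0$ such that $u_{q_0}$ has a zero of order at least $m$ in $D$. Hence, for $R>\|q_0\|_{H^s}$,*
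$$\mathcal R_\varepsilon(\mathcal Q_+(R))\gtrsim\varepsilon^{2s/(2s+4+2m)} .$$

By Theorem 2, there is likewise no Hölder stability exponent valid for all $R$.

## 8. Discussion

Theorems 1 and 3 reduce the statistical problem to the integral (2.1), for any zero set that equation (1.1) can produce. Section 7 evaluates this integral sharply in terms of the order of vanishing, and completely in the settings of Theorem 5 and Corollary 1. When $d\ge3$ and the zeros of highest order form a smaller set, (2.2) still gives the local rate, but we have no closed formula for it.

The estimator adapts to the zero set. It uses $s$ and constants of the class, including $\bar m$, which is obtained by compactness outside the setting of Theorem 5. We have not treated unknown smoothness or discrete designs.

## Supplement: Proofs

We omit the subscript $q$ when it is clear.

### S.1. Proof of Proposition 1

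**Step 1: points of order at most one.** Suppose that $|u(x)|+|\nabla u(x)|\ge c$. For small $h$, the set $B(x,h)\cap\Omega$ contains a ball of radius $h/2$. Taylor's formula and the uniform $C^2$ bound give
$$a(x,h)\asymp|u(x)|+h|\nabla u(x)|. \tag{S.1}$$
The bounds (2.3) and (2.4) follow at such points. Take for $P$ the Taylor polynomial of degree $\min(m,1)$.

If $D=\Omega$, then by (A2) this applies throughout a fixed boundary collar, for all $q\in\mathcal Q$. It remains to treat a compact set $X\subset\Omega$. This is the complement of the collar if $D=\Omega$, and $X=\bar D$ otherwise.

**Step 2: harmonic components.** For $x\in X$ and small dyadic $r$, let $U_{x,r}=u(x+r\,\cdot)$. Let $N_k(x,r)$ be its orthogonal projection in $L^2(B;\mathbb R^J)$ onto the homogeneous harmonic polynomials of degree $k$. These spaces are mutually orthogonal.

We have $\|\Delta U_{x,r}\|\lesssim r^2a(x,r)$. Comparison with the harmonic function having the same boundary values gives
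$$\Big\|U_{x,r}-\sum_kN_k(x,r)\Big\|\lesssim r^2a(x,r). \tag{S.2}$$
Since $U_{x,r/2}(z)=U_{x,r}(z/2)$, it follows that
$$\Big(\sum_k\|N_k(x,r/2)-2^{-k}N_k(x,r)\|^2\Big)^{1/2}\lesssim r^2a(x,r). \tag{S.3}$$

Put $L_k^2=\sum_{j\le k}\|N_j\|^2$ and $H_k^2=\sum_{j>k}\|N_j\|^2$. For small $r$ we have $a\asymp L_k+H_k$, and (S.3) yields
$$L_k(r/2)\ge2^{-k}L_k(r)-Cr^2a(r),\qquad H_k(r/2)\le2^{-k-1}H_k(r)+Cr^2a(r). \tag{S.4}$$
Call $x$ *$k$-regular at scale $r$* if $H_k(x,r)\le L_k(x,r)$. This implies $k'$-regularity for all $k'\ge k$. Below a scale $r_*$ depending on $k$ and the class, two statements hold. All scales in them are dyadic.

**(F1)** If $x$ is $k$-regular at $r$, then it is $k$-regular at every $t\le r$, and
$$H_k(t)\lesssim(t/r)L_k(t),\qquad a(t)\gtrsim(t/r)^ka(r).$$

Indeed, put $\vartheta=H_k/L_k$. When $\vartheta(r)\le1$, (S.4) gives
$$\vartheta(r/2)\le\tfrac12\vartheta(r)+Cr^2\le1,\qquad L_k(r/2)\ge2^{-k}(1-Cr^2)L_k(r).$$
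Iterate, noting that the errors are summable over dyadic scales.

**(F2)** If $x$ is not $k$-regular at $\rho$, then it is not $k$-regular at any $t\in[\rho,r_*]$, and
$$L_k(t)\lesssim(\rho/t+t^2)H_k(t),\qquad a(\rho)\lesssim(\rho/t)^{k+1}a(t).$$

The first assertion follows from (F1). Put $\tau=L_k/H_k$, which is less than $1$ at these scales. For $t\ge2\rho$, (S.4) gives
$$\tau(t)\le\tfrac12\tau(t/2)+Ct^2,\qquad H_k(t/2)\le2^{-k-1}(1+Ct^2)H_k(t).$$
Iteration proves the rest.

Together, (F1) and (F2) show that $\nu(x)\le k$ if and only if $x$ is $k$-regular at some scale below $r_*$. Applying (F2) with $k=\nu(x)-1$ gives $a(x,h)\lesssim h^{\nu(x)}$.

**Step 3: compactness.** By unique continuation, each $(q,x)\in\mathcal Q\times X$ has a finite order $k$. By (F1), the strict inequality $H_k<L_k$ holds at some scale below $r_*$. It persists for nearby pairs $(q',x')$.

Finite covers now show that $\bar m<\infty$ and, with Step 1, that $\{m(q)\le m\}$ is open. With (F1), they also give a common scale $r_0$ at which every pair in $\mathcal K\times X$ is $m$-regular. By continuity and compactness, $a(x,r_0)\ge c>0$.

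The remaining bounds in (2.3) follow from (F1) for dyadic $h$. They extend to other $h$ because $h^da(x,h)^2$ is monotone. Finally, (2.4) follows from (F1) and (S.2), with $P=\sum_{k\le m}N_k(x,h)$. ∎

### S.2. Proof of Theorem 1

Write $u_0=u_{q_0}$ and take a dyadic $h\asymp h_\varepsilon(q_0)$. Fix a subspace of $C_c^\infty(B(0,1/2))$ of dimension $J(d+1)+1$. For each $i$, choose $E_i$ in it with $\|E_i\|_{L^2}=1$ such that
$$e_i=\gamma_iE_i((\cdot-x_i)/h)\quad\text{satisfies}\quad\int e_iu_0\,\pi=0\ \text{ for all }\pi\in\mathcal P_1.$$
This is possible because there are only $J(d+1)$ linear conditions.

The interior estimate gives $|u_0|\lesssim a_i$ on $B(x_i,h/2)$. Subtracting an affine function from $\phi$ and applying Poincaré's inequality, we obtain
$$\Big|\int e_iu_0\,\phi\Big|\lesssim\gamma_ia_ih^2\|\nabla^2\phi\|_{L^1(B_i)}. \tag{S.5}$$

Set $\gamma_i=\eta\sqrt\varepsilon\,h^{-2-d/2}/a_i$, with $\eta$ a small constant. By (2.2), (2.3) and (2.5),
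$$\sum_i\|e_i\|^2\asymp\eta^2h^{2s},\qquad\gamma_i\lesssim\eta h^{s-d/2}\le\eta h^{1/2}. \tag{S.6}$$
For $\omega_i\in\{0,1\}$, put $q_\omega=q_0+\sum_i\omega_ie_i$ and $u_\omega=u_{q_\omega}$. The supports are disjoint, so $\|q_\omega-q_0\|_{H^s}\lesssim\eta$. Thus $q_\omega\in\mathcal N$ for small $\eta$.

The operator $G_q$ is symmetric and maps $L^p$ to $W^{2,p}$. By duality, (S.5) and (1.3) give
$$\|G_{q_\omega}(e_iu_0)\|_{L^2}\lesssim\eta\sqrt\varepsilon,\qquad\|u_\omega-u_0\|_{L^{2d}(\Omega)}\lesssim\eta\sqrt\varepsilon\,h^{-d/2}.$$
For the second bound we summed (S.5) over the disjoint balls. Hölder's inequality then gives
$$\|u_\omega-u_0\|_{L^2(B_i)}\lesssim\eta\sqrt\varepsilon\,h^{-1/2}. \tag{S.7}$$

If $q_{\omega'}=q_\omega+e_i$, then by (1.3)
$$u_{\omega'}-u_\omega=G_{q_{\omega'}}(e_iu_0)+G_{q_{\omega'}}\big(e_i(u_\omega-u_0)\big).$$
Both terms have $L^2$-norm $O(\eta\sqrt\varepsilon)$, the second by (S.6) and (S.7). Hence neighboring hypotheses have Kullback–Leibler divergence $O(\eta^2)$.

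The coordinatewise two-point argument of Assouad's lemma [Tsybakov (2009), Section 2.7.2] now bounds the maximal risk below by $c\sum_i\|e_i\|^2$. This is of order $h^{2s}$, which proves the first claim.

The right side of (S.7) equals $\gamma_ia_ih^{(d+3)/2}\lesssim h^2a_ih^{d/2}$. Therefore $a_{q_\omega}(x_i,h)\ge a_i/2$ for small $h$, and (2.5) gives $I_{q_\omega}(h)\lesssim I_{q_0}(h)$. By the monotonicity of $h^{-d}I(h)$, it follows that $r_\varepsilon(q_\omega)\lesssim r_\varepsilon(q_0)$. This proves the second claim. ∎

### S.3. Proof of Lemma 1

Since $\|U_i\|_{L^2(B)}=a_i$, the first bound in (5.1) is the Cauchy–Schwarz inequality.

For the second, take $P$ from (2.4) with $m=\bar m$, so that $\|P\|\ge a_i/2$. The map $T\mapsto(\int T\varphi_l)_l$ is injective on $(\mathcal P_{\bar m+s-1})^J$, because $\int|T|^2\chi>0$ for $T\ne0$. Also $\|Pp\|\gtrsim\|P\|\|p\|$, by compactness of the unit spheres. Hence
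$$|\Gamma_ip|\ge c\|P\|\|p\|-Cha_i\|p\|\gtrsim a_i\|p\|$$
for small $h$.

Extend $q$ boundedly to $H^s(\mathbb R^d)$ and put $Q_i=q(x_i+h\,\cdot)$. Let $p_i$ be the projection of $Q_i$ onto $\mathcal P_{s-1}$ in $L^2(3B)$. Choose $R_1$ so that always $\|p_i\|_{L^2(B)}\le R_1$, which is possible because $H^s\subset L^\infty$. The Bramble–Hilbert lemma and bounded overlap give
$$\sum_ih^d\|Q_i-p_i\|_{L^2(3B)}^2\lesssim h^{2s}. \tag{S.8}$$

Put $\sigma=\sqrt\varepsilon h^{-d/2}$. Then $Y_i(\varphi)=\int U_i\varphi+\sigma\xi_i(\varphi)$, where $\xi_i$ is standard white noise on $B$. Since $\Delta U_i=h^2Q_iU_i$, the residual vector in (4.1) equals $\Gamma_i(Q_i-p)$ plus a noise term.

Uniformly over $\|p\|\le R_1$, that noise term has norm at most $\sigma h^{-2}\zeta_i$. Here $\zeta_i$ is the norm of a Gaussian vector whose dimension and law do not depend on $i$, $h$ or $q$. We choose it so that also $|(\xi_i(\varphi_l))_l|\le\zeta_i$.

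Comparing the criterion at $\hat p_i$ and at $p_i$ gives
$$|\Gamma_i(\hat p_i-p_i)|\le2|\Gamma_i(Q_i-p_i)|+2\sigma h^{-2}\zeta_i.$$
By (5.1) and the equivalence of norms on $\mathcal P_{s-1}$,
$$\|\hat p_i-p_i\|_{L^2(3B)}\lesssim\|Q_i-p_i\|_{L^2(3B)}+\sigma h^{-2}\zeta_i/a_i.$$
Square, multiply by $h^d$, sum over $i$ and take expectations. Then (S.8) and (2.5) give (5.2). ∎

### S.4. Proof of Theorem 2

Put $e=q'-q$ and $w=u_{q'}-u_q$, so that $eu_q=\Delta w-q'w$. Testing this identity on $B_i$ gives
$$|\Gamma_i\,e(x_i+h\,\cdot)|\lesssim h^{-2-d/2}\|w\|_{L^2(B_i)}.$$
Approximate $e$ by polynomials as in (S.8), and use (5.1) with $a_i\gtrsim h^m$. Summing over the cells, we obtain
$$\|e\|_{L^2(D)}\lesssim h^s+h^{-2-m}\|w\|_{L^2(\Omega)}.$$
If $\|w\|$ is small, choose a dyadic $h\asymp\|w\|^{1/(s+2+m)}$, or let $h\to0$ when $w=0$. Otherwise the claimed inequality is trivial.

For sharpness, take a ball $B_i$ whose center is within $3h$ of a point of order $m$. Then $a_i\lesssim h^m$. Take $e=e_i$ from Section S.2, constructed for $q$, with $\gamma_i=\eta h^{s-d/2}$. We have $q+e\in\mathcal N(q,\delta)$ and $\|e\|=\eta h^s$. By (1.3) and (S.5), $\|u_{q+e}-u_q\|\lesssim h^{s+2+m}$. Let $h\to0$. ∎

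### S.5. Proof of Theorem 3

Write $h_*=h_\varepsilon(q)$ and $F(h)=h^{-d}I_q(h)$. Fix a small constant $c_1$, to be chosen below. For $c_1h_*\le h\le h_0$, (2.5), monotonicity and doubling give
$$\sigma^2/a_i^2\lesssim\varepsilon h^{-d}F(h)\le C(c_1)h_*^{2s+4-d}\le C(c_1)h_*^4.$$

Let $\mathcal E$ be the event that $\zeta_i\le1/h_*$ for all balls at all these dyadic scales. There are $O(h_*^{-d})$ such balls, so Gaussian tails give $\mathbb P(\mathcal E^c)\lesssim h_*^{2s}$.

By (5.1), $|\Gamma_i1|\asymp a_i$. On $\mathcal E$, for small $\varepsilon$, we therefore have $\hat a_i\asymp a_i$, with constants independent of $c_1$. The ratio of the left side of (6.1) to its right side is then comparable to $\varepsilon F(h)h^{-2s-4}$. This quantity is at most $(h_*/h)^{2s+4}$ for $h\ge h_*$, and at least $(h_*/h)^{2s+4}$ for $h\le h_*$.

For suitable $c_1$ and $C_1$, it follows that $\hat h\in[c_1h_*,C_1h_*]$ on $\mathcal E$. This interval contains boundedly many dyadic scales, and (5.2) is $O(h_*^{2s})$ at each of them. On $\mathcal E^c$ the loss is bounded, by the constraint in (4.1). ∎

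### S.6. Proof of Theorem 4

We first count the points at which a given degree dominates over a range of scales. The argument is a simple instance of cone splitting; compare Han (1994), Cheeger, Naber and Valtorta (2015) and Naber and Valtorta (2017).

**Lemma 2.** *Let $1\le k\le m$ and $\ell=\min(k,2)$. Let $\rho\le r\le r_*$ be dyadic, with $r_*$ sufficiently small. Suppose that $Z\subset X$ lies in a ball of radius $r$, and that every point of $Z$ is $k$-regular at $r$ but not $(k-1)$-regular at $\rho$. Then $Z$ can be covered by $O((r/\rho)^{d-\ell})$ balls of radius $\rho$.*

*Proof.* Let $\eta>0$ be small, let $K\ge1/\eta$ be a power of two, and require $r_*^2\le\eta$. Constants in $O(\eta)$ will not depend on $\eta$. We may assume $r\ge K^2\rho$, since otherwise the claim is trivial.

Take $y\in Z$ and a dyadic $t\in[K\rho,r/K]$. By (F1), (F2) and (S.2),
$$\|U_{y,t}-N_k(y,t)\|=O(\eta)\|N_k(y,t)\|.$$
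By (S.3), the direction of $N_k(y,t)$ changes by $O(t^2)$ between consecutive scales, and so by $O(\eta)$ in total. Hence there is a homogeneous harmonic polynomial $P_y$ of degree $k$ and unit norm such that, at all these scales,
$$U_{y,t}=\alpha_{y,t}\,(P_y+O(\eta))\ \text{ in }L^2(B),\qquad\alpha_{y,t}>0.$$

Split $Z$ into boundedly many parts of diameter at most $r/(4K)$, such that on each part all $P_y$ are within $\eta$ of one unit polynomial $P$. Let $y,y'$ lie in one part, with $|y-y'|\ge K\rho$. Choose a dyadic $t$ such that $w=(y'-y)/t$ satisfies $1/4<|w|\le1/2$. This $t$ lies in the range above.

Since $U_{y',t}(z)=U_{y,t}(z+w)$, we get
$$\|\alpha_{y,t}P(\cdot+w)-\alpha_{y',t}P\|_{L^2(B(0,1/2))}=O(\eta)(\alpha_{y,t}+\alpha_{y',t}).$$
The terms of degree $k$ show that $\alpha_{y',t}\le2\alpha_{y,t}$. The terms of degree $k-1$ then give $\|\partial_wP\|=O(\eta)$.

The quadratic form $w\mapsto\|\partial_wP\|^2$ has rank at least $\ell$. This is because a nonzero homogeneous harmonic polynomial of degree at least two cannot depend on only one linear coordinate. By compactness, the $\ell$-th largest eigenvalue of the form is bounded below uniformly in $P$.

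For small $\eta$, the component of $w$ along the leading $\ell$ eigenvectors therefore has length at most $|w|/2$. So the projection onto their orthogonal complement, which has dimension $d-\ell$, shrinks $y'-y$ by at most a factor of two. A $K\rho$-separated subset of one part thus has $O((r/\rho)^{d-\ell})$ points. A maximal such subset gives the cover. ∎

We now prove the theorem. The case $m=0$ follows from (2.3).

Consider next a region where $|u|+|\nabla u|\ge c$. On each ball of a small fixed radius, either $|u|$ is bounded below, or some $|\partial_ku_j|$ is. By (S.1) and integration along lines in direction $k$, this region contributes $O(1/h)$ to $I(h)$. Near $\partial\Omega$ we use a $C^2$ extension of $u$. This settles the case $m=1$ and the boundary collar.

Let $m\ge2$, and let $h\le r_0$ be dyadic, with $r_0$ below the scale $r_*$ of Lemma 2. For $y\in X$, let $r(y)$ be the largest dyadic scale in $[h,r_0]$ at which $y$ is $(m-1)$-regular. Set $r(y)=h$ if there is none. Define $\rho(y)$ in the same way with $m-2$ in place of $m-1$. Then $h\le\rho(y)\le r(y)$, and three applications of (F1) give
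$$a(y,h)\gtrsim r^m(\rho/r)^{m-1}(h/\rho)^{m-2}=h^{m-2}r\rho,\qquad r=r(y),\ \rho=\rho(y). \tag{S.9}$$

If $r<r_0$, a point with $r(y)=r$ is not $(m-1)$-regular at $2r$. By Lemma 2 with $k=m$, the set $\{r(y)=r\}$ is covered by $O(r^{2-d})$ balls of radius $r$. For $r=r_0$ this is trivial.

Within each of these balls, a point with $r(y)=r$ and $\rho(y)=\rho<r$ is $(m-1)$-regular at $r$ but not $(m-2)$-regular at $2\rho$. By Lemma 2 with $k=m-1$, such points are covered by $O((r/\rho)^{d-1})$ balls of radius $\rho$. Hence, for all $\rho\le r$,
$$\big|\{y:r(y)=r,\ \rho(y)=\rho\}\big|\lesssim r\rho .$$
Combining this with (S.9) and summing over dyadic scales gives
$$\int_X\frac{dy}{a(y,h)^2}\lesssim h^{4-2m}\sum_{h\le\rho\le r}\frac1{r\rho}\lesssim h^{2-2m}.$$
Bound (7.1) now follows from (2.2) and Theorem 3. ∎

### S.7. Proof of Corollary 1

For small $\delta$, Proposition 1 gives $m(q)\le m$ on the compact set $\mathcal K$. So (7.1) applies.

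Let $Z$ be the set of points of order $m$ for $u_{q_0}$. By (2.3),
$$I_{q_0}(h)\gtrsim h^{-2m}\,\big|\{x\in D:\operatorname{dist}(x,Z)<h\}\big|.$$
The measure on the right is at least of order $1$ in case 1, of order $h$ in case 2, and of order $h^2$ in cases 3 and 4. Theorem 1 gives the matching lower bounds.

In the transversal case, the rank condition persists on $\mathcal K$ for small $\delta$. By (S.1),
$$I_q(h)\asymp\int_D(|u_q|^2+h^2)^{-1}.$$
Near each zero, use the components of $u_q$ as $J$ of the coordinates. The integral is $O(\log(1/h))$ for $J=2$ and $O(1)$ for $J\ge3$, uniformly on $\mathcal K$. At $q_0$ it has exactly these orders. Apply Theorems 1 and 3. ∎

### S.8. Producing zeros of high order

Let $J=1$ and $m\ge1$. Let $q_1>0$ be smooth and equal to $1$ on a ball $B_0\Subset\Omega$ centered at $x_0$. Let $\Lambda(v)\in\mathbb R^N$ list the spherical harmonic coefficients of degree less than $m$ of $v|_{\partial B_0}$.

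If $\Delta v=v$ in $B_0$ and $\Lambda(v)=0$, separation of variables shows that $v$ has order at least $m$ at $x_0$. Write $v[f]$ for the solution of $\Delta v=q_1v$ in $\Omega$ with boundary values $f$.

**Lemma 3.** *Suppose that the vectors $\Lambda(v[bg])$, with $b\ge0$ smooth on $\partial\Omega$, lie in no closed half-space through the origin. Then there is a smooth $q\ge q_1$ with $\nu_q(x_0)\ge m$.*

*Proof.* The vectors obtained from $b>0$ form a convex cone. Its closure lies in no half-space, so the cone is all of $\mathbb R^N$. Choose positive $b_0,\dots,b_N$ whose images are the vertices of a simplex containing $0$ in its interior. After a common rescaling, all $b_j<1$. For $\tau$ in the simplex, let $b_\tau$ be the convex combination with $\Lambda(v[b_\tau g])=\tau$.

Let $t$ be the distance to $\partial\Omega$, and extend $b_\tau$ constantly along normals. Fix a smooth convex $\psi$ with $\psi(0)=1$ and $\psi=0$ on $[1,\infty)$. For small $\theta>0$, put
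$$w=1+(b_\tau^{-1}-1)\psi(t/\theta),\qquad q_\tau=q_1+\frac{\partial_t^2w}{w}\ge q_1,\qquad v=v[b_\tau g].$$
Then $vw=g$ on $\partial\Omega$, and
$$(\Delta-q_\tau)(vw)=2\nabla v\cdot\nabla w+v(\Delta w-\partial_t^2w).$$
The right side is $O(1/\theta)$ and is supported in $\{t\le\theta\}$.

Since $q_\tau\ge0$, its Green function is dominated in absolute value by that of the Laplacian. The latter is $O(\theta)$ between $\bar B_0$ and this layer, and the layer has volume $O(\theta)$. Hence $u_{q_\tau}-v=O(\theta)$ on $\bar B_0$, uniformly in $\tau$.

For small $\theta$, the continuous map $\tau\mapsto\tau-\Lambda(u_{q_\tau})$ therefore sends a fixed small ball about $0$ into itself. At a Brouwer fixed point, $\Lambda(u_{q_\tau})=0$. Since $q_\tau=1$ on $B_0$, the claim follows. ∎

### S.9. Proof of Theorem 5

**Upper bounds.** If $m=0$, the maximum principle shows that $u_q$ has no zeros. Let $m\ge1$. We show that $m(q)\le m$ for all $q\in\mathcal Q_+(R)$, by the classical nodal argument [compare Alessandrini (1987)]. Boundary zeros have order one.

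At an interior zero $x$ of order $k$, we have $u(x+z)=P(z)+o(|z|^k)$, with $P$ a nonzero homogeneous harmonic polynomial of degree $k$ [Bers (1955)]. So there are $2k$ short segments leaving $x$ on which $u$ has alternating strict signs.

By the maximum principle, each component of $\{u\ne0\}$ reaches a boundary point where $g$ has the same strict sign. Each segment therefore extends to a simple path that ends at such a point and along which the sign is constant.

Paths of opposite signs meet only at $x$. The same is true of two paths of equal sign. Otherwise they would contain a Jordan curve enclosing a segment of the opposite sign, contrary to the maximum principle. The $2k$ endpoints thus alternate in sign around $\partial\Omega$, which forces $k\le m$. Theorem 4 gives the upper bounds.

**Lower bounds.** For $m\le1$, take a small positive constant $q_0$. It is an inner point of $\mathcal Q_+(R)$. We have $I_{q_0}\gtrsim1$ if $m=0$. If $m=1$, then $u_{q_0}$ has a regular nodal curve, so $I_{q_0}(h)\gtrsim1/h$. Apply Theorem 1.

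Let $m\ge2$. A conformal map onto the unit disc is a diffeomorphism up to the boundary. It preserves orders and multiplies potentials by a smooth positive factor. So it suffices to construct $q_0$ on the disc.

Take $q_1=1$ and $x_0=0$. The entries of $\Lambda(v[f])$ are then nonzero multiples of the Fourier coefficients of $f$ of order less than $m$. If the hypothesis of Lemma 3 failed, some nonzero trigonometric polynomial $T$ of degree less than $m$ would satisfy $Tg\ge0$. It would vanish at all $2m$ sign changes of $g$, although it has at most $2m-2$ zeros.

Lemma 3 therefore gives a smooth $q_0>0$ with a zero of order at least $m$. This is an inner point of $\mathcal Q_+(R)$ whenever $R>\|q_0\|_{H^s}$. Apply Theorem 1 and (3.1). ∎

### S.10. Proof of Theorem 6

We verify the hypothesis of Lemma 3 by carrying boundary values inward through thin tubes. High-contrast structures were used in a similar spirit by Alberti, Bal and Di Cristo (2017) to force critical points for the conductivity equation.

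**Step 1: the tubes.** Take concentric balls $B_0\Subset B_1\Subset D$. Let $K(x,z)$ be the Poisson kernel of $\Delta-1$ on $B_1$. By separation of variables, the vectors $\Lambda(K(\cdot,z))$, $z\in\partial B_1$, span $\mathbb R^N$.

Choose points $z_1,\dots,z_N$ that give a basis, and then $2N$ distinct points $z_j^\pm$ close to the $z_j$. The vectors $\pm\Lambda(K(\cdot,z_j^\pm))$ lie in no closed half-space through the origin. This property survives small perturbations and positive rescalings of the vectors.

Since $d\ge3$, there are disjoint smooth arcs through $\Omega\setminus\bar B_1$ joining each $z_j^\pm$ to a boundary point where $\pm g>0$. We take them transversal at both ends. Let $T_\eta\subset\Omega$ be the Lipschitz domain formed by $B_1$ and tubes of width $\eta$ around the arcs.

**Step 2: the solution carried by one tube.** Fix one tube, meeting $\partial B_1$ at $z=z_j^\pm$. Choose a smooth nonzero $b\ge0$ supported inside its outer end. Let $V$ solve $\Delta V=V$ in $T_\eta$, with $V=bg$ on that end and $V=0$ on the rest of $\partial T_\eta$.

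Put $\tilde V=V/V(x_0)>0$. In $B_1$,
$$\tilde V(x)=\int_{\partial B_1}K(x,z')\tilde V(z')\,dS(z').$$
The measure $\tilde V\,dS$ is supported on the $2N$ tube openings. Its total mass is a fixed constant, because $\tilde V(x_0)=1$ and $K(x_0,\cdot)$ is constant.

Fix a small $\varrho$ and let $\Sigma=B_1\cap\partial B(z,\varrho)$. For small $\eta$, all openings are at distance at least $\varrho/2$ from $\Sigma$. Hence $\tilde V\le C_\varrho$ on $\Sigma$.

The cap $\Sigma$ separates the chosen tube from all the others in $T_\eta$. By the maximum principle, $\tilde V\le C_\varrho$ on the other openings. Their area tends to zero with $\eta$, so the measure concentrates at $z$. It follows that
$$\frac{\Lambda(V)}{|V(x_0)|}\longrightarrow\pm\frac{\Lambda(K(\cdot,z))}{K(x_0,z)}\qquad(\eta\to0).$$
Fix $\eta$ so small that the $2N$ vectors $\Lambda(V)$ lie in no closed half-space through the origin.

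**Step 3: replacing the walls by a potential.** Let $\omega\ge0$ be smooth on $\bar\Omega$ and vanish exactly on $\bar T_\eta$. Put $q_1=1+M\omega$. The function $v[bg]$ minimizes $\int_\Omega(|\nabla v|^2+q_1v^2)$ among functions with boundary values $bg$. The extension of $V$ by zero is a competitor whose energy does not depend on $M$.

As $M\to\infty$, every weak $H^1$ limit of $v[bg]$ thus vanishes outside $T_\eta$, has boundary values $bg$, and has energy at most that of $V$. By uniqueness of the minimizer on $T_\eta$, the limit is $V$. Hence $\Lambda(v[bg])\to\Lambda(V)$ for each of the $2N$ tubes.

For large $M$, Lemma 3 applies and gives the required $q_0>0$. The bound on the risk follows from Theorem 1 and (3.1). ∎
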